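\documentclass[12pt]{amsart}
\usepackage{fullpage,amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Vol}{Vol}
\def\Rm{\mathrm{Rm}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\uu{\mathfrak{u}}
\def\tilde{\widetilde}

\title{Compactness of isospectral gauge fields up to dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a closed Riemannian manifold of dimension at most six, we show that the spectrum of the connection Laplacian determines a unitary connection up to a set that is compact in the smooth topology, modulo gauge transformations. In particular, it determines the bundle up to finitely many possibilities. No assumption is made on the metric, the rank or the curvature.

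The proof has two main ingredients. The heat invariant that follows the Yang--Mills action is a positive definite higher-derivative functional, which is critical in dimension six. In that dimension, bubbling is excluded by a uniform estimate for a spectral action at the critical Sobolev regularity. In arbitrary dimension we obtain compactness from the spectra of finitely many tensor powers of the bundle.
\end{abstract}

\maketitle

\section{Introduction}
The question of what can be heard from a spectrum has a natural form in gauge theory. One fixes a closed Riemannian manifold $(M,g)$ of dimension $n$, and asks what the eigenvalues of
$$
\Delta_A=\nabla_A^*\nabla_A
$$
say about a unitary connection $A$ on a Hermitian vector bundle $E\to M$. For line bundles, $\Delta_A$ is the magnetic Laplacian. Kuwabara \cite{Kuw90} showed that the spectrum need not determine $A$ up to gauge. Ceki\'c and Lefeuvre \cite{CL22} obtained uniqueness results for bundles of low rank over negatively curved manifolds with simple length spectrum. On a general manifold, what one can hope for is that isospectral sets are compact.

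For metrics and potentials, the compactness problem has been studied for forty years. Isospectral metrics form compact sets on surfaces \cite{OPS88}. After work of Chang and Yang \cite{CY90}, Anderson \cite{And91} and Brooks, Perry and Petersen \cite{BPP92}, the same was recently proved in dimension three by Li, Wu and Zhou \cite{LWZ26}. For potentials, Br\"uning \cite{Bru84} proved compactness when $n\leq 3$. Donnelly \cite{Don05} went beyond this under additional hypotheses: an a priori bound in $H^s$ with $s>n/2-2$, or nonnegativity of the potentials when $n\leq 9$. Thus the unconditional results stop at dimension three. We know of no compactness theorem for connections in the literature. The obstacle in dimension four is a familiar one: the spectrum fixes the Yang--Mills action, and connections of bounded action can bubble.

\bigskip

The main result of this paper (Theorem \ref{thm:main}) is that {\it every isospectral set of connections is compact in the smooth topology, modulo gauge, whenever $n\leq 6$}. The bundle is allowed to vary. We now outline the proof.

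The starting point is the heat expansion $\Tr e^{-t\Delta_A}\sim(4\pi t)^{-n/2}\sum_k a_k(A)t^k$. Gilkey's formula for $a_3$ contains quadratic terms of both signs and a term cubic in the curvature $F$. We observe in Section \ref{sect:laplacian} that the Bianchi identity removes the cubic term and leaves a sum of squares:
$$
a_3(A)=\frac{1}{360}\int_M\left(|\nabla F|^2+4|d_A^*F|^2\right)+\text{lower order terms}.
$$
The spectrum therefore controls one more derivative than the Yang--Mills action does, and the critical dimension moves from four to six. In Section \ref{sect:power} a power-counting argument for the higher invariants shows, in any dimension, that compactness can fail only through concentration of $|F|^{n/2}$. This settles $n\leq5$.

In dimension six $\int|\nabla F|^2$ is scale invariant, so a bound on it does not prevent concentration. Here we use the individual eigenvalues. If a bubble forms, we cut it out. This hardly moves any fixed eigenvalue, but it lowers $a_3$ by a definite amount. To reach a contradiction we must know that, once the bubbles are gone, $a_3$ can still be recovered from the limiting spectrum. We recover it from a spectral action in the sense of Chamseddine and Connes \cite{CC97},
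$$
S_h(A)=\Tr f(h^2\Delta_A),
$$
with $f$ chosen so that $S_h(A)\to(4\pi)^{-3}a_3(A)$ as $h\to0$. After the gauge fixing of Section \ref{sect:gauge} the connections are bounded only in $H^2$, which is just enough regularity to define $a_3$. The main analytic step, in Section \ref{sect:action}, is to control the limit $h\to 0$ at this regularity. The proof is completed in Section \ref{sect:six}.

For $n\geq7$ we do not know whether a single spectrum suffices. We show in Section \ref{sect:tensor} that compactness holds in every dimension if one fixes the spectra on $E^{\otimes p}\otimes\overline E{}^{\otimes q}$ for $p+q\leq m$, where $4m>n$.

\bigskip

Several tools are taken from earlier work. Passing from the leading terms of heat invariants to Sobolev bounds is the method of \cite{Bru84,OPS88,BPP92}, and the leading terms we need are due to Branson, Gilkey and \O rsted \cite{BGO90}. Heat invariants are also compared with the scale of maximal curvature in \cite{LWZ26}. The gauge fixing rests on Uhlenbeck's theorem \cite{Uhl82} and on the continuity of transition functions between Coulomb gauges, which goes back to Taubes, Rivi\`ere and Shevchishin; see \cite{Sil19}. For scalar potentials, trace expansions at finite regularity were studied in \cite{SZ16,Smi18}. The frequency envelopes of Section \ref{sect:action} are a device of Tao \cite{Tao01}.

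\section{The connection Laplacian}
\label{sect:laplacian}

Throughout, $(M,g)$ is a fixed closed connected Riemannian manifold of dimension $n\geq2$. By a {\it connection} we mean a smooth unitary connection $A$ on some Hermitian vector bundle $E\to M$. We write $F=F_A$ for its curvature and $\nabla$ for the covariant derivative induced by $A$ and $g$. For endomorphisms we put $|X|^2=\tr X^*X$. Norms of tensors are sums over all indices in an orthonormal frame, so that $|F|^2=-\tr F_{ij}F_{ij}$. We write $(d_A^*F)_j=-\nabla_iF_{ij}$, and $d_A^*b=-\nabla_ib_i$ for a one-form $b$. The symbol $*$ denotes a universal linear combination of contractions.

Let $\lambda_1(A)\leq\lambda_2(A)\leq\cdots$ be the eigenvalues of $\Delta_A$. Given a connection $A_*$, the set $\Iso(A_*)$ consists of all connections with the same eigenvalues as $A_*$. Since $a_0=r\Vol(M)$, they all have the same rank $r$.

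A set of connections is {\it precompact} if every sequence $(E_j,A_j)$ in it has a subsequence for which there are a bundle $E$ and unitary isomorphisms $u_j:E\to E_j$ such that $u_j^*A_j$ converges in $C^\infty$. It is {\it compact} if the limits belong to the set. Eigenvalues are continuous under such convergence, so for isospectral sets only precompactness is at issue.

We will use Kato's inequality $|d|T||\leq|\nabla T|$. It makes the constants in Sobolev inequalities independent of the connection. Its counterpart for the heat kernel $K^A_t$ of $\Delta_A$ is the diamagnetic inequality \cite{HSU80}
\begin{equation}
\label{eq:dia}
\tr K^A_t(x,x)\leq r\,p_t(x,x),
\end{equation}
where $p_t$ is the scalar heat kernel of $M$.

\subsection{The first heat invariants}
The facts we need about the coefficients $a_k(A)$ are stated in Appendix \ref{app:heat}. We denote the coefficients of the scalar Laplacian by $a_k^0$.

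\begin{prop}
\label{prop:a3}
For every connection of rank $r$ we have $a_2(A)=ra_2^0-\frac1{12}\|F\|_2^2$ and
\begin{equation}
\label{eq:a3}
a_3(A)=ra_3^0+\frac1{360}\int_M\left(|\nabla F|^2+4|d_A^*F|^2\right)+\int_M\Rm*F*F .
\end{equation}
\end{prop}
\begin{proof}
The first formula is part of Theorem \ref{thm:gilkey}. For the second, put $T=\int\tr F_{ij}F_{jk}F_{ki}$ and write $\equiv$ for equality modulo terms $\int\Rm*F*F$. Integrating \eqref{eq:gilkey} by parts gives
$$
360\,(a_3(A)-ra_3^0)\equiv4\|\nabla F\|_2^2-2\|d_A^*F\|_2^2-12T.
$$
By the Bianchi identity $\nabla_kF_{ij}=\nabla_iF_{kj}+\nabla_jF_{ik}$,
\begin{align*}
\|\nabla F\|_2^2&=-2\int\tr\nabla_kF_{ij}\nabla_iF_{kj}=2\int\tr F_{ij}\nabla_k\nabla_iF_{kj}\\
&\equiv2\int\tr F_{ij}\left(\nabla_i\nabla_kF_{kj}+[F_{ki},F_{kj}]\right)=2\|d_A^*F\|_2^2+4T .
\end{align*}
Eliminating $T$ gives \eqref{eq:a3}.
\end{proof}

\begin{rem}
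The signs in \eqref{eq:a3} can be checked on an example. On a flat three-torus take $A_k=-\frac i2\sigma_k$, with $\sigma_k$ the Pauli matrices. Then $|F|^2=3$ and $|\nabla F|^2=|d_A^*F|^2=6$. The eigenvalues at momentum $\xi$ are $(|\xi|\pm\frac12)^2+\frac12$. Integration over $\xi$ gives, per unit volume,
$$
\sum_k a_kt^k=(2+t)e^{-t/2}=2-\tfrac14t^2+\tfrac1{12}t^3+\cdots,
$$
in agreement with Proposition \ref{prop:a3}.
\end{rem}

\begin{corl}
\label{corl:H1}
In every dimension, $\|F\|_2+\|\nabla F\|_2$ is bounded on $\Iso(A_*)$.
\end{corl}
\begin{proof}
The invariant $a_2$ fixes $\|F\|_2$, and hence bounds the last term in \eqref{eq:a3}.
\end{proof}

\subsection{Patching local gauges}
Given unitary trivializations $\tau_\alpha:E|_{U_\alpha}\to\C^r$, let $A_\alpha$ be the local connection forms and $\psi_{\alpha\beta}=\tau_\alpha\tau_\beta^{-1}$ the transition functions. They are related by
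\begin{equation}
\label{eq:transition}
d\psi_{\alpha\beta}=\psi_{\alpha\beta}A_\beta-A_\alpha\psi_{\alpha\beta}.
\end{equation}
A sequence of connections on a fixed bundle is called bounded in some norm if its differences with one fixed connection are.

\begin{lma}
\label{lma:patch}
Let $\{U_\alpha\}$ be a finite cover of $M$ by small balls. Let $(E_j,A_j)$ be connections with trivializations over the $U_\alpha$ whose transition functions converge uniformly. Then for large $j$ there are unitary isomorphisms $u_j:E\to E_j$ from a fixed bundle with the following properties.
\begin{enumerate}
\item If the $A_{j,\alpha}$ are bounded in every $C^k$, then so is $u_j^*A_j$.
\item If $n=6$ and the $A_{j,\alpha}$ are bounded in $H^2$, then so is $u_j^*A_j$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\{\chi_\alpha\}$ be a partition of unity subordinate to the cover. Fix a large $j_0$, put $E=E_{j_0}$, and define
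$$
w_j=\sum_\alpha\chi_\alpha\,\tau_{j,\alpha}^{-1}\tau_{j_0,\alpha}:E\to E_j .
$$
Over $U_\beta$ this is the matrix $\sum_\alpha\chi_\alpha\psi_{j,\beta\alpha}\psi_{j_0,\alpha\beta}$, which is uniformly close to the identity for $j\geq j_0$. Let $u_j=w_j(w_j^*w_j)^{-1/2}$, a smooth function of that matrix. The local forms of $u_j^*A_j$ are $u_j^{-1}du_j+u_j^{-1}A_{j,\beta}u_j$.

In case (1), Equation \eqref{eq:transition} bounds all derivatives of the transition functions, and the claim follows. In case (2) we use $H^2\subset W^{1,3}\subset L^6$. With $\mathbf A=(A_\alpha,A_\beta)$, Equation \eqref{eq:transition} gives
\begin{equation}
\label{eq:psi}
|\partial\psi|\leq C|\mathbf A|,\quad
|\partial^2\psi|\leq C(|\mathbf A|^2+|\partial\mathbf A|),\quad
|\partial^3\psi|\leq C(|\mathbf A|^3+|\mathbf A||\partial\mathbf A|+|\partial^2\mathbf A|).
\end{equation}
So the first three derivatives of $\psi$ are bounded in $L^6$, $L^3$ and $L^2$, respectively. By the chain rule the same holds for $u_j$. H\"older's inequality then bounds $u_j^*A_j$ in $H^2$.
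\end{proof}

\begin{corl}
\label{corl:smooth}
A set of connections of rank $r$ on which $\|\nabla^iF\|_2$ is bounded for every $i\geq0$ is precompact.
\end{corl}
\begin{proof}
Repeated use of the Kato and Sobolev inequalities bounds every $\|\nabla^iF\|_\infty$. In a radial gauge on a small ball we have $A_k(x)=\int_0^1sx^lF_{lk}(sx)\,ds$. By induction, all derivatives of these local forms are bounded. By \eqref{eq:transition} a subsequence of the transition functions converges uniformly. Now apply Lemma \ref{lma:patch}(1) and the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Power counting for the higher heat invariants}
\label{sect:power}

In this section $n$ is arbitrary. Give $\nabla^iF$ the weight $i+2$. We first show that the quadratic part of $a_k$ dominates all its other terms, up to a multiple of $1+\int|F|^k$.

\begin{prop}
\label{prop:power}
For each $k\geq3$ there is a constant $C_k$ such that, on $\Iso(A_*)$,
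$$
\int_M|\nabla^{k-2}F|^2+\int_M|\nabla F|^{2k/3}\leq C_k\Big(1+\int_M|F|^k\Big).
$$
\end{prop}
\begin{proof}
Put $d=k-2$, $P=1+\int|F|^k$ and $Q=\|\nabla^dF\|_2^2$. For $0\leq i\leq d$ let $p_i=2k/(i+2)$ and $X_i=\|\nabla^iF\|_{p_i}$. Hamilton's inequality \cite[Section 12]{Ham82} states that
$$
\|\nabla T\|_{2s}^2\leq C(n,s)\|\nabla^2T\|_p\|T\|_q,\qquad \tfrac1p+\tfrac1q=\tfrac1s,\quad s\geq1 .
$$
Its proof is one integration by parts and applies to any metric connection. It gives $X_i^2\leq CX_{i-1}X_{i+1}$ for $0<i<d$, whence
\begin{equation}
\label{eq:interp}
X_i\leq CX_0^{1-i/d}X_d^{i/d}\leq CP^{(1-i/d)/k}Q^{i/2d}.
\end{equation}

By Theorem \ref{thm:BGO}, and because $a_k$ is fixed, $Q$ equals a constant plus a finite sum of terms
$$
\int_M R*\nabla^{i_1}F*\cdots*\nabla^{i_m}F .
$$
Here $R$ depends only on $g$, the number of derivatives $I=\sum i_l$ is at most $2k-6$, and the weight $w=I+2m$ is at most $2k$. After integration by parts we may assume that every $i_l\leq k-3$. Since $\sum1/p_{i_l}=w/2k\leq1$, H\"older's inequality and \eqref{eq:interp} bound such a term by
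$$
C\,P^{w/2k-\theta}Q^{\theta}\leq C\,P^{1-\theta}Q^\theta,\qquad\theta=I/2d<1 .
$$
Young's inequality now gives $Q\leq CP$. Inserting this in \eqref{eq:interp} gives $X_1\leq CP^{3/2k}$.
\end{proof}

\begin{thm}
\label{thm:criterion}
A subset $\mathcal F\subset\Iso(A_*)$ is precompact if and only if
\begin{equation}
\label{eq:nonconc}
\lim_{\rho\to0}\ \sup_{A\in\mathcal F}\ \sup_{x\in M}\int_{B(x,\rho)}|F_A|^{n/2}=0 .
\end{equation}
\end{thm}
\begin{proof}
A precompact set has bounded curvature, so \eqref{eq:nonconc} is necessary. Conversely, assume \eqref{eq:nonconc}. A covering argument bounds $\int_M|F|^{n/2}$ on $\mathcal F$. Let $A\in\mathcal F$ have $\Lambda=\|F\|_\infty\geq1$, attained at $x$. Fix an integer $k$ with $q=2k/3>n$. Proposition \ref{prop:power} gives $\|\nabla F\|_q^q\leq C\Lambda^{k-n/2}$. By the inequalities of Kato and Morrey, the oscillation of $|F|$ on a small ball $B(x,\rho)$ is at most
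$$
C\rho^{1-n/q}\Lambda^{(k-n/2)/q}=C\Lambda\,(\rho^2\Lambda)^{(1-n/q)/2}.
$$
Hence $|F|\geq\Lambda/2$ on $B(x,c\Lambda^{-1/2})$, with $c>0$ independent of $A$. The integral of $|F|^{n/2}$ over this ball has a positive lower bound independent of $A$. By \eqref{eq:nonconc}, $\Lambda$ is bounded on $\mathcal F$. Proposition \ref{prop:power} then bounds every $\|\nabla^iF\|_2$, and Corollary \ref{corl:smooth} applies.
\end{proof}

\begin{corl}
\label{corl:five}
If $n\leq5$, then $\Iso(A_*)$ is compact.
\end{corl}
\begin{proof}
Corollary \ref{corl:H1} and the Sobolev inequality bound $F$ in $L^{10/3}$. Since $10/3>n/2$, H\"older's inequality gives \eqref{eq:nonconc}.
\end{proof}

\section{Gauge fixing in six dimensions}
\label{sect:gauge}

In this section and the next two, $n=6$. To a connection we associate the measure
$$
\mu_A=\left(|F|^3+|\nabla F|^2\right)d\mathrm{vol}_g ,
$$
which is unchanged when $g$ is multiplied by a constant.

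We use Uhlenbeck's theorem in the following form (\cite[Theorem 1.3]{Uhl82}; see \cite[Chapter 6]{Weh04} for non-Euclidean metrics). There are constants $\rho_0,\kappa,C>0$, depending only on $(M,g)$ and $r$, with the following property. Let $\rho\leq\rho_0$ and take balls and norms with respect to $\rho^{-2}g$. Let $U$ be a ball of radius one and $2U$ the concentric ball of radius two. If $\|F\|_{L^3(2U)}\leq\kappa$, then there is a trivialization over $2U$ in which
\begin{equation}
\label{eq:coulomb}
d^*A=0,\qquad\|A\|_{L^6(2U)}+\|A\|_{W^{1,3}(2U)}\leq C\|F\|_{L^3(2U)} .
\end{equation}
We call it a {\it Coulomb gauge}. For a smooth connection it is smooth in the open ball.

\begin{lma}
\label{lma:coulomb}
After decreasing $\kappa$, the following hold with constants independent of $\rho$.
\begin{enumerate}
\item In a Coulomb gauge, $\|A\|_{H^2(U)}\leq C\left(\|F\|_{L^3(2U)}+\|\nabla F\|_{L^2(2U)}\right)$.
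\item The transition function $\psi$ between Coulomb gauges over $2U_\alpha$ and $2U_\beta$ satisfies $\|\psi\|_{C^{0,1/2}(U_\alpha\cap U_\beta)}\leq C$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) We have $(d^*d+dd^*)A=d^*F-d^*(A\wedge A)$. The $L^2(2U)$-norm of the right-hand side is at most
$$
C\|\nabla F\|_2+C\|A\|_6\left(\|F\|_3+\|A\|_{W^{1,3}}\right).
$$
The claim follows from \eqref{eq:coulomb} and interior elliptic estimates.

(2) Write $\mathbf A=(A_\alpha,A_\beta)$. By \eqref{eq:transition} and the Coulomb conditions, $|d\psi|\leq C|\mathbf A|$ and $|\Delta\psi|\leq C|\mathbf A||d\psi|$. For $x\in U_\alpha\cap U_\beta$, take a cutoff $\eta$ supported in $B(x,1)$ and equal to one on $B(x,\frac12)$. Then $v=\eta\psi$ satisfies $|\Delta v|\leq C(|\mathbf A||dv|+|\mathbf A|+1)$. The scale-invariant inequality $\|dv\|_{12}\leq C\|\Delta v\|_4$ on $M$ gives
$$
\|dv\|_{12}\leq C\kappa\|dv\|_{12}+C .
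$$
For small $\kappa$ this bounds $\|dv\|_{12}$. Finally, $W^{1,12}\subset C^{0,1/2}$.
\end{proof}

\begin{prop}
\label{prop:global}
Let $A_j$ be connections of rank $r$. Suppose that $\mu_{A_j}$ converges weakly to a finite measure all of whose atoms have mass less than $\kappa^3$. Then a subsequence is isomorphic to a sequence of connections on a fixed bundle that is bounded in $H^2$.
\end{prop}
\begin{proof}
By compactness of $M$ there is $\rho\leq\rho_0$ such that $\|F_{A_j}\|_{L^3(B(x,2\rho))}\leq\kappa$ for all $x$ and all large $j$. Cover $M$ by finitely many balls of radius $\rho$ and take Coulomb gauges on their doubles. By Lemma \ref{lma:coulomb}, the local forms are bounded in $H^2$ and a subsequence of the transition functions converges uniformly. Apply Lemma \ref{lma:patch}(2).
\end{proof}

The next lemma removes a bubble. In general it changes the topology of the bundle.

\begin{lma}
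\label{lma:surgery}
Let $q\in M$ and $\rho_j\to0$, and let $(E_j,A_j)$ be connections of rank $r$ with
$$
\mu_{A_j}\big(B(q,10\rho_j)\setminus B(q,\rho_j)\big)\to0 .
$$
Along a subsequence there are connections $(\tilde E_j,\tilde A_j)$ that coincide with $(E_j,A_j)$ outside $B(q,7\rho_j)$ and satisfy $\mu_{\tilde A_j}(B(q,7\rho_j))\to0$.
\end{lma}
\begin{proof}
Use normal coordinates $y$ at $q$ for the metrics $\rho_j^{-2}g$, which converge to the Euclidean metric. Cover the closure of $W=\{3<|y|<8\}$ by finitely many Euclidean balls $V_\alpha$ of radius $\frac12$ with centres in it. For large $j$ there are Coulomb gauges on the geodesic balls of radius two about these centres. By Lemma \ref{lma:coulomb}(1), $A_{j,\alpha}\to0$ in $H^2(V_\alpha)$. By \eqref{eq:psi} and Lemma \ref{lma:coulomb}(2), a subsequence of the transition functions converges, uniformly and in $H^3$, to constants $c_{\alpha\beta}$.

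These constants define a flat bundle on $W$, which is simply connected. So there are locally constant unitary matrices $c_\alpha$ on $V_\alpha\cap W$ with $c_{\beta\alpha}c_\alpha=c_\beta$. With a partition of unity, put $w_j=\sum_\alpha\chi_\alpha\tau_{j,\alpha}^{-1}c_\alpha$. In the trivialization over $V_\beta$ this converges to $c_\beta$, uniformly and in $H^3$. Hence $w_j(w_j^*w_j)^{-1/2}$ is a unitary frame of $E_j$ over $W$ in which the connection form $\omega_j$ tends to zero in $H^2(W)$.

Use this frame to glue the restriction of $E_j$ to the complement of $\{|y|\leq3\}$ to the trivial bundle over $\{|y|<8\}$. On the latter take the connection $d+\eta\omega_j$, where $\eta=0$ for $|y|\leq4$ and $\eta=1$ for $|y|\geq6$. Since $\eta\omega_j\to0$ in $H^2$, its curvature tends to zero in $L^3$, and the covariant derivative of its curvature tends to zero in $L^2$.
\end{proof}

\section{The spectral action at critical regularity}
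\label{sect:action}

Let $\varphi$ be a real even Schwartz function with $\varphi(0)=1$ whose Fourier transform is supported in $[-1,1]$. Define $f$ by $f(s^2)=\varphi(s)$. We require that
$$
\int_0^\infty\lambda^if(\lambda)\,d\lambda=0\qquad(i=0,1,2).
$$
This is achieved by passing to a linear combination of four dilates $\varphi(\theta s)$ with $0<\theta\leq1$, whose coefficients solve a Vandermonde system. For $0<h\leq1$ put $S_h(A)=\Tr f(h^2\Delta_A)$.

For a Schwartz function $f$ and a fixed connection, the standard expansion \cite{CC97,EGV98} reads
$$
(4\pi)^3S_h(A)=\frac{a_0}{2h^{6}}\int_0^\infty\lambda^2f\,d\lambda+\frac{a_1}{h^{4}}\int_0^\infty\lambda f\,d\lambda+\frac{a_2}{h^{2}}\int_0^\infty f\,d\lambda+f(0)a_3+O(h^2).
$$
With our choice of $f$, therefore,
\begin{equation}
\label{eq:limit}
\lim_{h\to0}S_h(A)=(4\pi)^{-3}a_3(A).
\end{equation}
The remainder depends on high derivatives of $A$. To control the limit using only the $H^2$-norm, we estimate the first two variations of $S_h$ and then add the frequencies of $A$ one dyadic block at a time.

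Let $e_i$ be an orthonormal eigenbasis of $\Delta_A$. Combining \eqref{eq:dia} with $p_t(x,x)\leq C(1+t^{-3})$ and $(1+z)^{-4}=\frac16\int_0^\infty s^3e^{-s(1+z)}ds$, we find
\begin{equation}
\label{eq:density}
\sum_i(1+h^2\lambda_i)^{-4}|e_i(x)|^2\leq Ch^{-6},
\end{equation}
where $C$ depends only on $(M,g)$ and $r$. In particular, for fixed $h$, convergence of each eigenvalue along a sequence of connections of rank $r$ implies convergence of $S_h$.

\subsection{The second variation}
For a smooth $\uu(E)$-valued one-form $b$, viewed as a map $E\to T^*M\otimes E$, we have
\begin{equation}
\label{eq:Pb}
\Delta_{A+\tau b}=\Delta_A+\tau P_b+\tau^2b^*b,\qquad P_b=\nabla^*b+b^*\nabla=2\nabla^*b-(d_A^*b).
\end{equation}
Here $\nabla^*b$ is a composition of operators, and $d_A^*b$ acts by multiplication.

\begin{lma}
\label{lma:second}
There is a constant $C$, independent of $A$, $b$ and $h$, such that
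$$
\left|\frac{d^2}{d\tau^2}S_h(A+\tau b)\Big|_{\tau=0}\right|\leq C\left(h^{-4}\|b\|_2^2+h^{-2}\|d_A^*b\|_2^2\right).
$$
\end{lma}
\begin{proof}
Put $z_i=h^2\lambda_i$. By second-order perturbation theory, the second derivative equals
$$
2h^2\sum_lf'(z_l)\|be_l\|_2^2+h^4\sum_{i,l}f'[z_i,z_l]\,|\langle P_be_l,e_i\rangle|^2,
$$
where $f'[\cdot,\cdot]$ is the divided difference of $f'$. By \eqref{eq:density}, the first term is at most $Ch^{-4}\|b\|_2^2$ in absolute value.

The second sum is symmetric in $i$ and $l$, so it suffices to treat $z_i\geq z_l$. In that range
$$
|f'[z_i,z_l]|\leq C(1+z_i)^{-1}(1+z_l)^{-4}.
$$
This follows from the decay of $f''$ if $1+z_i\leq2(1+z_l)$, and from the decay of $f'$ otherwise. By \eqref{eq:Pb},
$$
\langle P_be_l,e_i\rangle=2\langle be_l,\nabla e_i\rangle-\langle(d_A^*b)e_l,e_i\rangle .
$$
The forms $\nabla e_i$ are orthogonal, with squared norms $\lambda_i$. Bessel's inequality therefore gives
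$$
h^4\sum_i(1+z_i)^{-1}|\langle P_be_l,e_i\rangle|^2\leq8h^2\|be_l\|_2^2+2h^4\|(d_A^*b)e_l\|_2^2 .
$$
Multiply by $(1+z_l)^{-4}$, sum over $l$, and use \eqref{eq:density}.
\end{proof}

\subsection{The first variation}
Let $k_h(x,y)$ be the kernel of $f'(h^2\Delta_A)$. By \eqref{eq:Pb},
$$
\frac{d}{d\tau}S_h(A+\tau b)\Big|_{\tau=0}=h^2\Tr P_bf'(h^2\Delta_A)=\langle J_h(A),b\rangle_{L^2},
$$
where the {\it current} $J_h(A)(x)$ is the skew-hermitian part of $2h^2\nabla_xk_h(x,y)|_{y=x}$.

The current is local at scale $h$. Indeed, $f'(s^2)=\varphi'(s)/2s$ has Fourier transform supported in $[-1,1]$, by the Paley--Wiener theorem. By finite propagation speed for $\cos(t\sqrt{\Delta_A})$, the value $J_h(A)(x)$ depends only on $g$ and $A$ in $B(x,2h)$.

To exploit this, cover $M$ by compact subsets of finitely many charts over which $E$ is trivialized. Choose $R$ so that, for $x$ in such a subset and small $h$, the coordinate ball of radius $hR/2$ about $x$ contains $B(x,2h)$. Let $0\leq\zeta\leq1$ be a cutoff on $\R^6$, supported in $|y|<R$ and equal to one for $|y|\leq R/2$. For small $s\geq0$ put
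$$
\gamma_s(y)=\zeta(y)\,g(x+sy)+(1-\zeta(y))\,\delta,\qquad\alpha_s(y)=s\,\zeta(y)A(x+sy),
$$
where $\delta$ is the Euclidean metric. We regard these as a metric and a connection form on a fixed large torus. Let $\mathcal J(\gamma,\alpha)$ be the current at the origin of this torus, with $h=1$. Locality and scaling give
\begin{equation}
\label{eq:scaling}
J_h(A)(x)=h^{-5}\mathcal J(\gamma_h,\alpha_h).
\end{equation}

For a sufficiently large fixed $K$, the function $\mathcal J$ is smooth in $(\gamma,\alpha)\in C^K$. Its derivatives of order at most five are bounded on sets where $\|\gamma\|_{C^K}+\|\gamma^{-1}\|_\infty+\|\alpha\|_{C^K}$ is bounded. To see this, write
$$
f'(\Delta)=(1+\Delta)^{-3}f_1(\Delta)(1+\Delta)^{-3},\qquad f_1(\lambda)=(1+\lambda)^6f'(\lambda).
$$
By elliptic regularity, the outer factors depend on the coefficients in the stated way as operators $H^{-6}\to L^2$ and $L^2\to H^6$. So does $f_1(\Delta)$ as an operator on $L^2$: one differentiates the Helffer--Sj\"ostrand formula, using $\|(\Delta-z)^{-1}\|_{L^2\to H^2}\leq C(1+|z|)/|\operatorname{Im}z|$. Since $H^6\subset C^1$, the value of the kernel and of its gradient at $(0,0)$ are continuous linear functions of an operator $H^{-6}\to H^6$.

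\begin{lma}
\label{lma:taylor}
For small $h$ we have $|J_h(A)(x)|\leq C\sup_{0\leq s\leq h}|\partial_s^5\mathcal J(\gamma_s,\alpha_s)|$.
\end{lma}
\begin{proof}
Taylor's formula in \eqref{eq:scaling} gives
$$
J_h(A)=\sum_{i=0}^4h^{i-5}J^{(i)}(A)+O(1),
$$
uniformly on $C^\infty$-bounded sets of connections. The coefficients $J^{(i)}(A)$ depend continuously on $A\in C^\infty$, and it suffices to show that they vanish. By \eqref{eq:limit}, the quantity
$$
S_h(A+b)-S_h(A)=\int_0^1\langle J_h(A+\tau b),b\rangle\,d\tau
$$
stays bounded as $h\to0$. Hence $\int_0^1\langle J^{(i)}(A+\tau b),b\rangle\,d\tau=0$ for all $b$ and all $i\leq4$. Replace $b$ by $\epsilon b$, divide by $\epsilon$, and let $\epsilon\to0$.
\end{proof}

For the rest of this section we fix a connection $A_0$ on $E$. Sobolev norms of $\uu(E)$-valued one-forms are defined by $\|\omega\|_{H^s}=\|L^{s/2}\omega\|_2$, where $L=1+\nabla_{A_0}^*\nabla_{A_0}$.

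\begin{prop}
\label{prop:current}
For every $c_0>0$ there are $N_1$ and $C$ with the following property. Suppose that $N_1\leq N\leq1/h$, that $N^{-1}\leq c\leq c_0$, and that
$$
\|\omega\|_{H^{2+\sigma}}\leq cN^\sigma\qquad\text{for all }\sigma\geq\tfrac25 .
$$
Then $\|\omega\|_\infty\leq CcN$ and $\|J_h(A_0+\omega)\|_2\leq CcN^2$.
\end{prop}
\begin{proof}
We work in one of the charts, and take $N_1$ so large that all balls below stay inside it. Agmon's interpolation inequality gives
$$
\|\partial^l\omega\|_\infty\leq C\|\omega\|_{H^{l+5/2}}^{1/2}\|\omega\|_{H^{l+7/2}}^{1/2}\leq CcN^{l+1}.
$$
This proves the first claim. It also shows that $\|\alpha_s\|_{C^K}\leq C$ for $s\leq h\leq1/N$.

For $1\leq i\leq5$ we have
$$
\partial_s^i\big(sA(x+sy)\big)=i\,\big((y\cdot\partial)^{i-1}A\big)(x+sy)+s\,\big((y\cdot\partial)^iA\big)(x+sy).
$$
Each $y$-derivative that falls on $A$ brings a factor $s$. Hence $\|\partial_s^i\alpha_s\|_{C^K}\leq C(1+m_i(x))$, where
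$$
m_i(x)=\sum_{l=0}^{K+1}N^{-l}\sup_{|z-x|\leq R/N}|\partial^{i-1+l}\omega(z)| .
$$
The $s$-derivatives of $\gamma_s$ are bounded in $C^K$. By the chain rule, $\partial_s^5\mathcal J(\gamma_s,\alpha_s)$ is bounded by a finite sum of products $C\prod_l(1+m_{i_l})$ with $\sum_li_l\leq5$. Lemma \ref{lma:taylor} and Young's inequality yield
\begin{equation}
\label{eq:pointwise}
|J_h(A_0+\omega)(x)|\leq C\Big(1+\sum_{i=1}^5m_i(x)^{5/i}\Big).
\end{equation}

Let $p=10/i\in[2,10]$. Apply the embedding $W^{4,p}\subset L^\infty$ on balls of radius $R/N$ and integrate over their centres. This gives
$$
\|m_i\|_p\leq C\sum_{l=0}^{K+5}N^{-l}\|\partial^{i-1+l}\omega\|_p .
$$
By the embedding $H^{3-6/p}\subset L^p$,
$$
\|\partial^{i-1+l}\omega\|_p\leq C\|\omega\|_{H^{2+l+2i/5}}\leq CcN^{l+2i/5}.
$$
Thus $\|m_i^{5/i}\|_2=\|m_i\|_p^{5/i}\leq Cc^{5/i}N^2\leq CcN^2$. Since also $1\leq cN^2$, the result follows from \eqref{eq:pointwise}.
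\end{proof}

\subsection{Summation over scales}
Let $\nu^2$ run over the eigenvalues of $L$, with $\nu\geq1$, and let $\omega_\nu$ be the component of $\omega$ in the corresponding eigenspace. For $N$ a power of two, put $\Pi_N\omega=\sum_{\nu\leq N}\omega_\nu$ and
$$
c_N(\omega)^2=N^{-2}+\sum_\nu\min\Big(\frac\nu N,\frac N\nu\Big)^{4/5}\nu^4\|\omega_\nu\|_2^2 .
$$
Directly from the definition, $c_{2N}\leq2c_N$ and $\sum_Nc_N^2\leq C(1+\|\omega\|_{H^2}^2)$. Moreover,
\begin{equation}
\label{eq:envelope}
\|\Pi_N\omega\|_{H^{2+\sigma}}\leq c_NN^\sigma\quad(\sigma\geq\tfrac25),\qquad
\|\omega-\Pi_N\omega\|_{H^s}\leq c_NN^{s-2}\quad(s=0,1).
\end{equation}
For fixed $N$ the weights tend to zero as $\nu\to\infty$. So $c_N$ is continuous along sequences that converge weakly in $H^2$.

\begin{prop}
\label{prop:telescope}
Let $\omega$ be smooth and lie in a given bounded subset of $H^2$. There are $N_1$ and $C$, depending on $\omega$ only through that subset, such that for all powers of two $N_0$ and $1/h$ with $N_1\leq N_0\leq1/h$,
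$$
|S_h(A_0+\omega)-S_h(A_0+\Pi_{N_0}\omega)|\leq C\sum_{N_0\leq N\leq1/h}c_N(\omega)^2 .
$$
\end{prop}
\begin{proof}
First let $N_0\leq N<1/h$ and $b=\Pi_{2N}\omega-\Pi_N\omega$. Then $\|b\|_2\leq c_NN^{-2}$. For $0\leq\tau\leq1$, the form $\Pi_N\omega+\tau b$ satisfies the hypothesis of Proposition \ref{prop:current} with parameters $2N$ and $c_{2N}$. Integrating the first variation gives
$$
|S_h(A_0+\Pi_{2N}\omega)-S_h(A_0+\Pi_N\omega)|\leq Cc_N^2 .
$$

Now let $N=1/h$, $A=A_0+\Pi_N\omega$ and $b=\omega-\Pi_N\omega$. As before, $|\langle J_h(A),b\rangle|\leq Cc_N^2$. Since $[b_i,b_i]=0$, we have
$$
d_{A+\tau b}^*b=d_{A_0}^*b-[(\Pi_N\omega)_i,b_i].
$$
By \eqref{eq:envelope} and the bound $\|\Pi_N\omega\|_\infty\leq CN$, its $L^2$-norm is at most $Cc_NN^{-1}$. Lemma \ref{lma:second}, applied at each $A+\tau b$, bounds the second derivative of $S_h(A+\tau b)$ by $Cc_N^2$. Taylor's formula gives $|S_h(A+b)-S_h(A)|\leq Cc_N^2$. Adding these estimates proves the proposition.
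\end{proof}

\begin{thm}
\label{thm:lsc}
Let $A_j$ be connections on a fixed bundle of rank $r$ over a closed six-manifold, bounded in $H^2$. Let $A_*$ be a connection of rank $r$, on any bundle, such that $\lambda_i(A_j)\to\lambda_i(A_*)$ for every $i$. Then
$$
a_3(A_*)\leq\liminf_{j\to\infty}a_3(A_j).
$$
\end{thm}
\begin{proof}
Write $A_j=A_0+\omega_j$. Pass to a subsequence that realizes the lower limit and along which $\omega_j\rightharpoonup\omega$ in $H^2$. Apply Proposition \ref{prop:telescope} to $\omega_j$, and let $j\to\infty$ with $h$ and $N_0$ fixed. By \eqref{eq:density}, $S_h(A_j)\to S_h(A_*)$. The forms $\Pi_{N_0}\omega_j$ converge smoothly, and the sum on the right has finitely many terms. Therefore
$$
|S_h(A_*)-S_h(A_0+\Pi_{N_0}\omega)|\leq C\sum_{N\geq N_0}c_N(\omega)^2 .
$$
Both connections on the left are smooth, so we may let $h\to0$ and use \eqref{eq:limit}. The right-hand side is the tail of a convergent series. We conclude that
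$$
a_3(A_*)=\lim_{N_0\to\infty}a_3(A_0+\Pi_{N_0}\omega).
$$

Since $H^2\subset W^{1,3}\subset L^6$, the right-hand side of \eqref{eq:a3}, evaluated at $A_0+\omega$, defines a continuous functional $\mathcal A(\omega)$ on $H^2$. We have just shown that $a_3(A_*)=\mathcal A(\omega)$. By Rellich's theorem, $\omega_j\to\omega$ strongly in $H^1\cap L^4$. Hence the curvatures converge strongly in $L^2$. Their covariant derivatives are bounded in $L^2$ and converge as distributions, so they converge weakly in $L^2$. The terms of \eqref{eq:a3} that contain derivatives of $F$ are squared $L^2$-norms with positive coefficients. It follows that $\mathcal A(\omega)\leq\liminf\mathcal A(\omega_j)=\liminf a_3(A_j)$.
\end{proof}

\section{Compactness up to dimension six}
\label{sect:six}

The last ingredient is that removing a bubble does not affect individual eigenvalues in the limit.

\begin{lma}
\label{lma:eigen}
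Let $\Sigma\subset M$ be finite, let $\rho_j\to0$, and put $D_j=\bigcup_{q\in\Sigma}B(q,7\rho_j)$. If $A_j\in\Iso(A_*)$ and $\tilde A_j$ coincides with $A_j$ outside $D_j$, then $\lambda_i(\tilde A_j)\to\lambda_i(A_*)$ for every $i$.
\end{lma}
\begin{proof}
Take cutoffs $0\leq\eta_j\leq1$ that vanish on $D_j$ and satisfy $\|1-\eta_j\|_2+\|d\eta_j\|_2\leq C\rho_j^2$. Let $u$ be a unit vector in the span of the first $i$ eigensections of $\Delta_{A_j}$. By \eqref{eq:dia},
$$
|u(x)|^2\leq e^{\lambda_i(A_j)}\tr K_1^{A_j}(x,x)\leq Ce^{\lambda_i(A_j)} .
$$
So $\|\eta_ju\|_2=1-o(1)$ and $\|\nabla(\eta_ju)\|_2\leq\lambda_i(A_j)^{1/2}+o(1)$, uniformly in $u$. The sections $\eta_ju$ are test sections for $\tilde A_j$, with the same energy. The min-max principle gives $\lambda_i(\tilde A_j)\leq\lambda_i(A_j)+o(1)$. In particular $\lambda_i(\tilde A_j)$ is bounded, so the argument applies with the two connections interchanged.
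\end{proof}

\begin{thm}
\label{thm:main}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\leq6$, and let $A_*$ be a unitary connection on a Hermitian vector bundle over $M$. Then $\Iso(A_*)$ is compact in the $C^\infty$ topology modulo gauge. In particular, it involves only finitely many isomorphism classes of bundles, and every $\|\nabla^iF\|_\infty$ is bounded on it.
\end{thm}
\begin{proof}
By Corollary \ref{corl:five} we may assume that $n=6$. By Theorem \ref{thm:criterion} it suffices to prove \eqref{eq:nonconc} for $\Iso(A_*)$. Suppose that it fails. Then there are $\epsilon>0$, connections $A_j\in\Iso(A_*)$, and balls shrinking to a point $p$ on which $\int|F_{A_j}|^3\geq\epsilon$. Write $F_j=F_{A_j}$ and $\mu_j=\mu_{A_j}$. By Corollary \ref{corl:H1} and the Sobolev inequality, the $\mu_j$ have bounded mass. We may assume that they converge weakly to a measure $\mu$. Then $\mu(\{p\})\geq\epsilon$.

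Let $\Sigma$ be the finite set of atoms of $\mu$ of mass at least $\min(\epsilon,\kappa^3)$. By a diagonal argument, we can choose $\rho_j\to0$ so slowly that, for each $q\in\Sigma$,
\begin{equation}
\label{eq:slow}
\mu_j(B(q,\rho_j))\to\mu(\{q\}),\qquad\mu_j(B(q,10\rho_j))\to\mu(\{q\}).
\end{equation}
Apply Lemma \ref{lma:surgery} at each point of $\Sigma$. Along a subsequence we obtain connections $\tilde A_j$ that coincide with $A_j$ outside $D_j=\bigcup_{q\in\Sigma}B(q,7\rho_j)$ and satisfy $\mu_{\tilde A_j}(D_j)\to0$. The measures $\mu_{\tilde A_j}$ converge weakly to the restriction of $\mu$ to $M\setminus\Sigma$, whose atoms have mass less than $\kappa^3$. By Proposition \ref{prop:global}, we may assume that the $\tilde A_j$ live on a fixed bundle and are bounded in $H^2$. Lemma \ref{lma:eigen} and Theorem \ref{thm:lsc} now give
\begin{equation}
\label{eq:lower}
a_3(A_*)\leq\liminf a_3(\tilde A_j).
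\end{equation}

On the other hand, the integrands in \eqref{eq:a3} for $A_j$ and $\tilde A_j$ agree outside $D_j$. For either connection, H\"older's inequality gives $\int_{D_j}|F|^2\leq C\rho_j^2$. Using $\mu_{\tilde A_j}(D_j)\to0$ and $a_3(A_j)=a_3(A_*)$, we get
$$
a_3(\tilde A_j)\leq a_3(A_*)-\frac1{360}\int_{D_j}|\nabla F_j|^2+o(1).
$$
Together with \eqref{eq:lower}, this forces $\int_{D_j}|\nabla F_j|^2\to0$.

Finally, let $\eta_j$ be a cutoff supported in $B(p,7\rho_j)$ and equal to one on $B(p,\rho_j)$, with $\|d\eta_j\|_6\leq C$. The Sobolev inequality for $\eta_j|F_j|$ gives
$$
\|F_j\|_{L^3(B(p,\rho_j))}\leq C\left(\|\nabla F_j\|_{L^2(D_j)}+\|F_j\|_{L^2(D_j)}+\|F_j\|_{L^3(B(p,7\rho_j)\setminus B(p,\rho_j))}\right).
$$
The right-hand side tends to zero, the last term by \eqref{eq:slow}. Hence $\mu_j(B(p,\rho_j))\to0$. This contradicts \eqref{eq:slow}, because $\mu(\{p\})\geq\epsilon$.
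\end{proof}

\section{Tensor powers in arbitrary dimension}
\label{sect:tensor}

We return to arbitrary $n$. A connection $A$ on $E$ induces connections $A^{p,q}$ on the bundles $E^{\otimes p}\otimes\overline E{}^{\otimes q}$.

\begin{thm}
\label{thm:tensor}
Let $m$ be an integer with $4m>n$. The set of connections $A$ such that $A^{p,q}$ is isospectral to $A_*^{p,q}$ whenever $p+q\leq m$ is compact.
\end{thm}
\begin{proof}
On $U(r)$ consider the virtual character
$$
\chi(U)=|1-U|^{2m}=\big(2r-\tr U-\overline{\tr U}\big)^m=\sum_{p+q\leq m}c_{pq}(\tr U)^p(\overline{\tr U})^q .
$$
The function $Z(t)=\sum c_{pq}\Tr e^{-t\Delta_{A^{p,q}}}$ is the same for all $A$ in the set.

Let $\pi_{pq}$ be the corresponding representations of $\uu(r)$. The sum $\sum c_{pq}\tr\pi_{pq}(X_1)\cdots\pi_{pq}(X_l)$ is a derivative of $\chi$ of order $l$ at the identity, so it vanishes for $l<2m$. By Theorem \ref{thm:gilkey}, the terms of $a_k$ are universal and contain at most $k$ factors $\nabla^iF$. Hence $\sum c_{pq}a_k(A^{p,q})=0$ for $k<2m$, and $(4\pi t)^{n/2}Z(t)\leq Ct^{2m}$ for small $t$.

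Let $U$ denote the holonomy of $A$ along the Brownian bridge of duration $t$ at $x$, and $\mathbb E_{x,t}$ the expectation. The Feynman--Kac formula for connections (see \cite{Hsu02}) states that $\tr K_t^A(x,x)=p_t(x,x)\,\mathbb E_{x,t}\tr U$, and likewise for each $A^{p,q}$. With Jensen's inequality we find
$$
Z(t)=\int_Mp_t(x,x)\,\mathbb E_{x,t}|1-U|^{2m}\geq\int_Mp_t(x,x)\left(\mathbb E_{x,t}|1-U|^2\right)^m .
$$
For a fixed $A$, Theorem \ref{thm:gilkey} gives, uniformly in $x$,
$$
\mathbb E_{x,t}|1-U|^2=2\Big(r-\frac{\tr K_t^A(x,x)}{p_t(x,x)}\Big)=\frac{t^2}6|F(x)|^2+O(t^3).
$$
Letting $t\to0$ shows that $\int|F|^{2m}\leq6^mC$ on the whole set. Since $2m>n/2$, condition \eqref{eq:nonconc} holds and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Conclusions}

On a closed manifold of dimension at most six, the spectrum of the connection Laplacian confines a gauge field to a compact set. Two properties of gauge fields carry the result beyond dimension three. The first is the positivity in \eqref{eq:a3}. The second is the diamagnetic inequality, which prevents a bubble from carrying eigenvalues away with it. A concentrating negative potential can bind a state, and the invariant $a_3$ of a potential has an indefinite cubic term. So neither property is available for general Schr\"odinger operators.

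The question remains open for a single spectrum in dimension $n\geq7$. The argument cannot simply be repeated with the next invariant. On a flat torus, a line bundle with curvature $i\beta(x^1,x^2)\,dx^1\wedge dx^2$ has
$$
a_4=-\frac1{1680}\int|\nabla^2F|^2+\frac7{360}\int\beta^4 .
$$
Here the first coefficient comes from Theorem \ref{thm:BGO}, the second from the factor $t\beta/\sinh t\beta$ for a constant field, and odd terms vanish by complex conjugation. This expression takes both signs. By Corollary \ref{corl:H1} and Theorem \ref{thm:criterion}, a noncompact isospectral family would have to concentrate $|F|^{n/2}$ while $\|\nabla F\|_2$ stays bounded.

\appendix

\section{Heat expansion for connection Laplacians}
\label{app:heat}

We state the two results on heat invariants that are used above, in our normalization.

\begin{thm}[Gilkey {\cite[Section 4.8]{Gil84}}]
\label{thm:gilkey}
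For a connection $A$ of rank $r$ there is an expansion
$$
\tr K_t^A(x,x)\sim(4\pi t)^{-n/2}\sum_{k\geq0}a_k(x,A)\,t^k\qquad(t\to0),
$$
uniform in $x$, and $a_k(A)=\int_Ma_k(x,A)$. The density $a_k(x,A)$ is a linear combination of complete contractions of
$$
\nabla^{j_1}\Rm\otimes\cdots\otimes\nabla^{j_s}\Rm\otimes\tr\big(\nabla^{i_1}F\cdots\nabla^{i_m}F\big),\qquad\sum(j_l+2)+\sum(i_l+2)=2k,
$$
with coefficients that do not depend on the bundle. In terms of the scalar densities $a_k^0(x)$, one has $a_k(x,A)=ra_k^0(x)$ for $k=0,1$, and $a_2(x,A)=ra_2^0(x)-\frac1{12}|F|^2$. Moreover,
\begin{multline}
\label{eq:gilkey}
a_3(x,A)=ra_3^0(x)+\frac1{360}\tr\big(8\nabla_kF_{ij}\nabla_kF_{ij}+2\nabla_jF_{ij}\nabla_kF_{ik}\\
+12F_{ij}\nabla_k\nabla_kF_{ij}-12F_{ij}F_{jk}F_{ki}\big)+\Rm*F*F .
\end{multline}
\end{thm}

\begin{thm}[Branson--Gilkey--\O rsted \cite{BGO90}]
\label{thm:BGO}
For $k\geq3$,
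$$
a_k(A)=ra_k^0+\frac{(-1)^{k+1}}{2^k(2k-1)!!}\int_M|\nabla^{k-2}F|^2+\cdots .
$$
The omitted terms are integrals of contractions as in Theorem \ref{thm:gilkey}, with $m\geq1$ and $s+m\geq3$.
\end{thm}

\end{document}
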